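\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textbf{A discontinuous phase transition in the threshold-$\theta\ge2$ contact process on nonamenable graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold-$\theta$ contact process with $\theta\ge2$ is expected to have a discontinuous phase transition on many graphs, but the known proofs concern trees and locally tree-like random graphs. We prove discontinuity on every Cayley graph, and more generally every unimodular transitive graph, whose degree $d$ and Cheeger constant $h$ satisfy $2\theta>d-h$. This includes the majority threshold on every nonamenable Cayley graph. If the spectral radius is at most $1/50$, every $\theta\ge2$ is covered. On the regular tilings of the hyperbolic plane we determine exactly when the critical value is less than one, confirming a conjecture of De Gaspari, and we prove discontinuity in all but finitely many of those cases. The main step is to show that bootstrap percolation started from a sparse factor of iid stays sparse. We derive this from a form of Fr\k{a}czyk's theorem that sparse factors of iid resemble finite sets.
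\end{abstract}

\section{Introduction}

We consider the discrete-time threshold-$\theta$ contact process on an infinite graph $G=(V,E)$. Its state at time $t$ is the set $X_t\subset V$ of infected vertices, and the remaining vertices are called healthy. Given $X_t$ and a parameter $p\in[0,1]$, the next state is formed as follows.
\begin{itemize}
\item Each vertex with $\theta$ or more neighbors in $X_t$ belongs to $X_{t+1}$ with probability $p$, independently of the others.
\item No other vertex belongs to $X_{t+1}$.
\end{itemize}

Throughout, $G$ is connected and transitive with finite degree $d$, we fix a vertex $o$, and $2\le\theta\le d$. When $X_0=V$, the probability $\rho_t(p)=\P(o\in X_t)$ decreases to a limit $\rho(p)$, the density of the upper invariant measure. The function $\rho$ is nondecreasing and right-continuous, and we set
\[
p_c=\inf\{p:\rho(p)>0\}.
\]
Since $\rho_{t+1}\le pd\rho_t/\theta$, we have $p_c\ge\theta/d$. The phase transition is \emph{discontinuous} if $\rho(p_c)>0$.

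The ordinary contact process dies out at its critical value, both on Euclidean lattices \cite{bg} and on nonamenable Cayley graphs \cite{swart}. For $\theta\ge2$ the opposite is predicted, on lattices as well as on trees and random graphs; see \cite{cd,nam}. Fontes and Schonmann \cite{fs} proved this in continuous time on regular trees of large degree. Chatterjee and Durrett \cite{cd} proved it in discrete time on regular trees and random regular graphs with $d\ge\theta+2$, and Nam \cite{nam} extended their random graph result to light-tailed degree distributions. These arguments use either the independence of disjoint subtrees or counting in the configuration model. We know of no earlier proof on a transitive graph that contains a cycle.

Our main result replaces the tree structure by an isoperimetric hypothesis. Let
\[
h=\inf\big\{|\partial_E A|/|A| : \emptyset\ne A\subset V\text{ finite}\big\}
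\]
be the Cheeger constant, where $\partial_EA$ is the set of edges leaving $A$. The graph is \emph{nonamenable} if $h>0$. Write $A^{*\theta}$ for the set of vertices with at least $\theta$ neighbors in $A$, and define the \emph{closure} $[A]$ by
\[
[A]_0=A,\qquad [A]_{k+1}=[A]_k\cup[A]_k^{*\theta},\qquad [A]=\bigcup_{k\ge0}[A]_k .
\]
We say that \emph{linear confinement} holds if there is a constant $C$ with
\begin{equation}\label{eq:conf}
|[A]|\le C|A|\qquad\text{for all finite }A\subset V.
\end{equation}
Unimodularity is recalled in Section \ref{sec:def}. It holds for all Cayley graphs.

\begin{theorem}\label{thm:main}
Let $G$ be a unimodular transitive graph. Suppose that $2\theta>d-h$, or more generally that \eqref{eq:conf} holds. Then there is $\ep_0>0$ such that:
\begin{enumerate}
\item if $p<p_c$, then $\rho_t(p)$ decays exponentially in $t$;
\item if $p\ge p_c$, then $\rho(p)\ge\ep_0$.
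\end{enumerate}
In particular, the phase transition is discontinuous.
\end{theorem}

The theorem applies to every $\theta\ge d/2$ on every nonamenable Cayley graph, however small $h$ is. On a regular tree with $d\ge3$ we have $d-h=2$, so it applies to every $\theta\ge2$. The substance is the second statement. Exponential decay below $p_c$ is known for general attractive processes on Euclidean lattices \cite{hartarsky,bdm}, by methods which do not decide whether the critical process survives.

The theorem rests on two observations.

\medskip
\noindent$\blacktriangleright$ \textit{Finite infections cannot multiply.} An infection started from $A$ never leaves $[A]$, and each vertex of $[A]$ is infected at time $s$ with probability at most $\rho_s$. Under \eqref{eq:conf}, the expected size at time $s$ is thus at most $C\rho_s|A|$. If $\rho(p)=0$, this contracts all finite sets at once.

\medskip
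\noindent$\blacktriangleright$ \textit{A rare infection looks finite.} An invariant random set of small density need not resemble a finite set; it could equal $V$ with small probability. But $X_t$ is a function of independent noise, and rare events of such noise are rigid. If two nearby vertices are both infected, the same noise variables are mostly responsible for both. Grouping the infected vertices by the responsible variables gives finite sets with small boundary, and the first observation applies to those.

\medskip
Theorem \ref{thm:main} is informative when $p_c<1$. De Gaspari \cite{degaspari} proved $p_c<1$ under several expansion conditions. He also proved it on the $(\theta+1)$-regular tree, a case raised in \cite{nam}; see also Ding and Huang \cite{dh}. Theorem \ref{thm:main} shows that the transition on that tree is discontinuous too.

Our second result concerns the hyperbolic lattices. For $(d-2)(f-2)>4$, let $H(d,f)$ be the graph of the tiling of the hyperbolic plane by regular $f$-gons, with $d$ of them at each vertex. Put $\theta_*=d-2$ if $f\ge4$, and $\theta_*=d-3$ if $f=3$.

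\begin{theorem}\label{thm:hyp}
Let $G=H(d,f)$ and $2\le\theta\le d$.
\begin{enumerate}
\item We have $p_c<1$ if and only if $\theta\le\theta_*$.
\item For $\theta\le\theta_*$ the phase transition is discontinuous, except possibly in the finitely many cases with $f=3$, $\theta=2$ and $d<30000$.
\end{enumerate}
\end{theorem}

De Gaspari \cite[Section 3]{degaspari} observed that $\theta\le\theta_*$ is necessary for $p_c<1$, proved sufficiency in most cases, and conjectured it in the rest.

\subsection{Results for more general graphs and processes}

Linear confinement can be dropped if $G$ is sufficiently nonamenable. Let $r(G)$ be the spectral radius, that is, the norm of the simple random walk operator on $\ell^2(V)$.

\begin{theorem}\label{thm:spec}
If $G$ is a unimodular transitive graph with $r(G)\le1/50$, then the phase transition is discontinuous for every $\theta\ge2$. Moreover, $p_c\le16\theta/d$.
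\end{theorem}

Thom \cite{thom} showed that every finitely generated nonamenable group has Cayley graphs of arbitrarily small spectral radius. So every such group has a Cayley graph on which the transition is discontinuous for all thresholds $\theta\ge2$.

The next theorem has no geometric hypothesis. It says that a continuous transition is possible only if finite infections fail to contract at $p_c$. Let $X_t^A$ be the process started from $A$, and set
\[
\Lambda_t(p)=\sup\big\{\E|X_t^A|/|A| : \emptyset\ne A\subset V\text{ finite}\big\}.
\]
Factors of iid, which include all product measures, are defined in Section \ref{sec:def}. A random initial set is always taken independent of the dynamics.

\begin{theorem}\label{thm:crit}
Let $G$ be a unimodular transitive graph, and suppose that $\Lambda_t(p)<1$ for some $t$. Then there is $\ep>0$ such that, at every parameter within $\ep$ of $p$, the process started from any factor of iid of density at most $\ep$ has exponentially decaying density. Consequently, if $\Lambda_t(p_c)<1$ for some $t$, then $\rho(p_c)>0$.
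\end{theorem}

As on random graphs \cite{cd,nam}, the jump usually comes with bistability. Call $G$ \emph{locally hyperfinite} if for every $\eta>0$ there is $k$ with the following property: from any finite $Z\subset V$ one can delete at most $\eta|Z|$ vertices so that all remaining components have at most $k$ vertices. This holds for planar graphs \cite{lt}. It also holds for Cayley graphs of exact groups, which include hyperbolic groups and linear groups \cite{bnsww,elek}.

\begin{theorem}\label{thm:bist}
Let $G$ be a locally hyperfinite unimodular transitive graph satisfying \eqref{eq:conf}, and let $p<1$.
\begin{enumerate}
\item The process started from any factor of iid of small enough density has exponentially decaying density.
\item Suppose that $p\ge p_c$, and that at each step each vertex is also infected spontaneously with probability $\eta$, independently of everything else. For all small $\eta>0$, the resulting process has at least two stationary distributions.
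\end{enumerate}
\end{theorem}

Finally, the proof of Theorem \ref{thm:main} also works in continuous time. Let an infected vertex recover at rate $1$, and let a healthy vertex with $j$ infected neighbors become infected at rate $\lambda b(j)$. Assume that $b$ is nondecreasing and that $b(j)=0$ for $j<\theta$. Examples are the threshold process, with $b(j)=\one_{\{j\ge\theta\}}$, and the quadratic contact process, with $b(j)=\binom j2$ and $\theta=2$.

\begin{corollary}\label{cor:cont}
Under the hypotheses of Theorem \ref{thm:main}, for every $\lambda$ the process started from $V$ either has exponentially decaying density, or has density at least $\ep_0$ at all times. If the critical rate $\lambda_c$ is finite, the second alternative holds at $\lambda_c$.
\end{corollary}

For the threshold process on regular trees, this removes the large-degree assumption under which \cite{fs} proved survival at $\lambda_c$.

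\subsection{Discussion and further problems}

\subsubsection{Euclidean lattices}

We do not settle the prediction on $\Z^k$. There $d=2k$ and $h=0$, so the inequality in Theorem \ref{thm:main} requires $\theta>k$, in which case $p_c=1$. The majority threshold $\theta=k$ lies exactly on the boundary of our condition. For $2\le\theta\le k$ finite sets have finite closures, but \eqref{eq:conf} fails.

\medskip
\noindent\textbf{Question 1.} Is the transition discontinuous on $\Z^k$ for $2\le\theta\le k$? Is it discontinuous on every transitive graph where finite sets have finite closures?

\subsubsection{Triangulations}

On $H(d,3)$ with $\theta=2$, the closure of a single edge is the whole graph. By Theorem \ref{thm:crit}, it would still be enough to show that finite infections contract at $p_c$.

\medskip
\noindent\textbf{Question 2.} Is the transition discontinuous for $\theta=2$ on $H(d,3)$ for every $d\ge7$?

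\subsection{Main techniques}

Let $N(v,R)$ be the ball of radius $R$ about $v$, and put $b_R=|N(o,R)|$. For $B\subset U\subset V$, let
\[
\partial^U_RB=\{x\in B: N(x,R)\cap(U\setminus B)\ne\emptyset\}.
\]
The first proposition represents a sparse factor of iid by a random finite subset with small relative boundary. The subset is empty most of the time, and only expectations will matter.

\begin{proposition}\label{prop:finite}
Let $G$ be a unimodular transitive graph, and let $U$ be a block factor of density $\ep\in(0,1/e]$. On an extension of the probability space there is a random finite set $B\subset U$ such that
\begin{equation}\label{eq:rep}
\E\sum_{x\in B}\psi(x)=\E\big[\psi(o)\one_{\{o\in U\}}\big]
\end{equation}
for every equivariant function $\psi:V\to[0,\infty)$ of the labels, and
\begin{equation}\label{eq:bdry}
\E|\partial_R^UB|\le\frac{12\,b_R\,\ep}{\sqrt{\log(1/\ep)}}\qquad\text{for every }R\ge1 .
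\end{equation}
\end{proposition}

This is a form of a theorem of Fr\k{a}czyk \cite{fraczyk}, who showed that on any countable group the local statistics of sparse factors of iid are approximated by those of finite sets. The idea of weighting each label by its share of the entropy of a rare event is his. We include a proof, because we need the formulation above and because some hyperbolic lattices are not Cayley graphs. Our proof uses the F\"ollmer drift \cite{follmer,lehec} in place of his entropy support maps.

The key consequence is the following.

\begin{proposition}\label{prop:closure}
Let $G$ be a unimodular transitive graph satisfying \eqref{eq:conf}. There is $\ep_0=\ep_0(d,C)\in(0,1/(4C)]$ such that every factor of iid $U$ with $\dens(U)\le\ep_0$ satisfies
\[
\dens([U])\le2C\dens(U).
\]
\end{proposition}

Balogh, Peres and Pete \cite{bpp} showed, under the anchored version of the condition $2\theta>d-h$, that a sparse product measure does not have full closure. We need to allow dependence of arbitrarily long range, with $\ep_0$ independent of the range, so that we can take $U=X_t$ for large $t$. This gives
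\[
\rho_{t+s}\le2C\rho_t\rho_s\qquad\text{whenever }\rho_t\le\ep_0,
\]
from which Theorem \ref{thm:main} follows.

For survival we use the next criterion. Its proof adapts the argument for Toom's stability theorem \cite{toom} given in \cite{bs,gacs}, with a metric in place of linear functionals.

\begin{proposition}\label{prop:toom}
Let $D$ be a pseudometric on $V$ with $D(u,v)\le\ell$ for all adjacent $u,v$. Suppose that for some $\gamma>0$ and all $a,b\in V$, at least $\theta$ neighbors $a'$ of $a$ satisfy $D(a',b)\ge D(a,b)+\gamma$. Then $\rho(p)\to1$ as $p\to1$.
\end{proposition}

For example, take a Cayley graph whose group has a homomorphism $H$ to $\mathbb R$ that is nonzero on each generator. Then $D(a,b)=|H(a)-H(b)|$ satisfies the hypothesis with $\theta=d/2$. If the group is nonamenable, the majority threshold therefore has a discontinuous transition at some $p_c\in(0,1)$. Surface groups of genus at least two and nonabelian right-angled Artin groups, with their standard generators, are of this kind.

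\subsection{Definitions}\label{sec:def}

The graph $G$ is \emph{unimodular} if it has a transitive group $\Gamma$ of automorphisms for which the mass transport principle holds:
\begin{equation}\label{eq:mtp}
\sum_{x}F(o,x)=\sum_xF(x,o)
\end{equation}
for every $F:V\times V\to[0,\infty]$ that is invariant under the diagonal action of $\Gamma$. Cayley graphs, regular trees and hyperbolic lattices are unimodular \cite[Chapter 8]{lp}. We fix such a group $\Gamma$.

Give the vertices iid labels in a standard probability space. A \emph{factor of iid} is a random set $U\subset V$ that is a measurable $\Gamma$-equivariant function of the labels. Its density is $\dens(U)=\P(o\in U)$. It is a \emph{block factor} if the event $\{o\in U\}$ depends on finitely many labels. By martingale convergence, every factor of iid $U$ is approximated by the block factors
\begin{equation}\label{eq:approx}
U_n=\big\{x:\P\big(x\in U\mid\text{labels in }N(x,n)\big)>1/2\big\},\qquad \dens(U\triangle U_n)\to0 .
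\end{equation}

We construct the process from iid Bernoulli$(p)$ variables $\xi_t(v)$ by
\[
X_{t+1}=\{v\in X_t^{*\theta}:\xi_{t+1}(v)=1\}.
\]
This construction is monotone in the initial set. When $X_0=V$, the set $X_t$ is a block factor and $\rho_t$ is a polynomial in $p$.

\subsection{Organization}

Section \ref{sec:struct} proves Propositions \ref{prop:finite} and \ref{prop:closure}. Section \ref{sec:disc} deduces Theorems \ref{thm:main} and \ref{thm:spec}--\ref{thm:bist}, and Corollary \ref{cor:cont}. Section \ref{sec:hyp} proves Proposition \ref{prop:toom} and Theorem \ref{thm:hyp}.

\section{Structural analysis of sparse factors of iid}\label{sec:struct}

Any standard probability space is a measurable image of a Gaussian variable. We may therefore assume that the label of $v$ is $\beta_v(1)$, where $\beta=(\beta_v)_{v\in V}$ are independent standard Brownian motions on $[0,1]$. Let $(\mathcal F_t)$ be their filtration.

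\subsection{The F\"ollmer drift}

Let $\cA$ be an event of positive probability that depends on finitely many labels. For $t<1$ we can write
\[
M_t^\cA:=\P(\cA\mid\mathcal F_t)=\Phi^\cA(t,\beta(t)),
\]
where $\Phi^\cA$ is smooth and strictly positive. The \emph{drift} of $\cA$ is
\[
u_t^\cA=\nabla\log\Phi^\cA(t,\beta(t))\in\mathbb R^V,
\]
which is supported on the vertices whose labels $\cA$ depends on. It\^o's formula gives $dM^\cA_t=M^\cA_t\,u^\cA_t\cdot d\beta(t)$. By Girsanov's theorem,
\[
W^\cA(t)=\beta(t)-\int_0^tu_s^\cA\,ds
\]
is a Brownian motion on $[0,1)$ under $\P_\cA=\P(\,\cdot\mid\cA)$. We write $\|\cdot\|$ for the norm of $L^2([0,1)\times V)$.

The next lemma says that a rare event has a large drift, and that passing to a subevent of comparable probability changes the drift by a bounded amount.

\begin{lemma}\label{lem:drift}
Let $\cA'\subset\cA$ be events as above.
\begin{enumerate}
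\item We have $\E_{\cA'}\|u^{\cA'}-u^\cA\|^2\le2\log\big(\P(\cA)/\P(\cA')\big)$.
\item If $L=\log(1/\P(\cA))>0$, then $0<\|u^\cA\|<\infty$ almost surely on $\cA$, and
\[
\P_\cA\big(\|u^\cA\|^2<L\big)\le8/L .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=u^\cA$ and $u'=u^{\cA'}$. Under $\P_{\cA'}$, It\^o's formula gives, for $t<1$,
\begin{equation}\label{eq:ito}
\log\frac{M_t^{\cA'}}{M_t^\cA}=\log\frac{\P(\cA')}{\P(\cA)}+J_t+\frac12\int_0^t|u'_s-u_s|^2\,ds,
\qquad J_t=\int_0^t(u'_s-u_s)\cdot dW^{\cA'}(s).
\end{equation}
The left side is nonpositive. Stop at time $1-1/n$, or earlier if the quadratic variation of $J$ reaches $n$. The stopped martingale has mean zero. Taking expectations and letting $n\to\infty$ proves the first claim.

For the second claim, apply \eqref{eq:ito} to the inclusion of $\cA$ in the whole space, whose drift is zero. By the first claim, $J$ is bounded in $L^2(\P_\cA)$, with $\E_\cA J_1^2=\E_\cA\|u\|^2\le2L$. Also $M_t^\cA\to1$ almost surely on $\cA$ as $t\to1$. Hence
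\[
L=J_1+\tfrac12\|u\|^2\qquad\P_\cA\text{-almost surely.}
\]
On $\{\|u\|=0\}$ we have $J_1=0$, so this event is null. On $\{\|u\|^2<L\}$ we have $J_1>L/2$, and Chebyshev's inequality gives the bound $8/L$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:finite}}

Put $L=\log(1/\ep)\ge1$, and let $u^x$ be the drift of the event $\{x\in U\}$. Define weights
\[
w_x(v)=\frac{1}{\|u^x\|^2}\int_0^1u_t^x(v)^2\,dt\quad\text{if }x\in U,\qquad w_x(v)=0\quad\text{if }x\notin U.
\]
They are equivariant functions of $\beta$, and $\sum_vw_x(v)=\one_{\{x\in U\}}$. Since $U$ is a block factor, $w_x(v)$ vanishes when $x$ and $v$ are far enough apart. We claim that for all $x,y\in V$,
\begin{equation}\label{eq:weights}
\E\Big[\one_{\{x,y\in U\}}\sum_v|w_x(v)-w_y(v)|\Big]\le\frac{24\,\ep}{\sqrt L}.
\end{equation}

Let $\cA'=\{x,y\in U\}$ and write $\P(\cA')=q\ep$. We may assume $q>0$. Lemma \ref{lem:drift} compares each of $u^x$ and $u^y$ with $u^{\cA'}$. The triangle inequality and the Cauchy--Schwarz inequality then give
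\begin{equation}\label{eq:close}
\E\big[\one_{\cA'}\|u^x-u^y\|\big]\le2q\ep\sqrt{2\log(1/q)}\le2\ep .
\end{equation}
On $\cA'$, set $a=u^x/\|u^x\|$ and $a'=u^y/\|u^y\|$. Then
\[
\sum_v|w_x(v)-w_y(v)|\le\sum_v\int_0^1|a_t(v)^2-a'_t(v)^2|\,dt\le2\|a-a'\|\le\frac{4\|u^x-u^y\|}{\|u^x\|}.
\]
The left side is also at most $2$. We use the latter bound when $\|u^x\|^2<L$ and the former otherwise. By Lemma \ref{lem:drift} and \eqref{eq:close}, the expectation in \eqref{eq:weights} is at most $16\ep/L+8\ep/\sqrt L$. This proves the claim.

Now let $\zeta$ be uniform on $(0,1)$ and independent of $\beta$, and define
\[
B=\{x\in V:w_x(o)>\zeta\}.
\]
This is a finite subset of $U$. By \eqref{eq:mtp},
\[
\E\sum_{x\in B}\psi(x)=\E\sum_x\psi(x)w_x(o)=\E\sum_v\psi(o)w_o(v)=\E\big[\psi(o)\one_{\{o\in U\}}\big],
\]
which is \eqref{eq:rep}. Given $\beta$, the probability that $x\in B$ and $y\notin B$ is $(w_x(o)-w_y(o))_+$. Applying \eqref{eq:mtp} again,
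\begin{align*}
\E|\partial_R^UB|&\le\sum_x\sum_{y\in N(x,R)}\E\big[\one_{\{x,y\in U\}}(w_x(o)-w_y(o))_+\big]\\
&=\sum_{y\in N(o,R)}\E\Big[\one_{\{o,y\in U\}}\sum_v(w_o(v)-w_y(v))_+\Big].
\end{align*}
On $\{o,y\in U\}$ both weight vectors have total mass one, so the inner sum is half their $\ell^1$ distance. Now \eqref{eq:weights} gives \eqref{eq:bdry}. \qed

\subsection{Proof of Proposition \ref{prop:closure}}

Set
\[
\ep_1=\exp\big(-(24C(d+1))^2\big),\qquad\ep_0=\frac{\ep_1}{4C(d+1)}.
\]
Suppose first that $U$ is a block factor with $0<\dens(U)\le2\ep_0$. Each $[U]_k$ is a block factor; call its density $z_k$. We show that
\begin{equation}\label{eq:boot}
z_k\le\ep_1\quad\text{implies}\quad z_k\le2Cz_0 .
\end{equation}

Apply Proposition \ref{prop:finite} to $Z=[U]_k$, obtaining a finite set $B\subset Z$, and put $A=(B\cap U)\cup\partial_1^ZB$. We claim that $B\cap[U]_j\subset[A]$ for all $j\le k$. This is clear for $j=0$. Suppose that it holds for $j-1$, and let $x\in B\setminus A$ lie in $[U]_j\setminus[U]_{j-1}$. Then $x$ has $\theta$ neighbors in $[U]_{j-1}\subset Z$. They belong to $B$ because $x\notin\partial_1^ZB$, so they belong to $[A]$. Hence $x\in[A]$, and the claim follows.

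Thus $B\subset[A]$, and \eqref{eq:conf} gives
\[
|B|\le C|B\cap U|+C|\partial_1^ZB|.
\]
Take expectations, using \eqref{eq:rep} with $\psi=1$ and $\psi=\one_U$, and then \eqref{eq:bdry}. This yields
\[
z_k\le Cz_0+\frac{12C(d+1)}{\sqrt{\log(1/z_k)}}\,z_k\le Cz_0+\frac{z_k}2,
\]
which proves \eqref{eq:boot}.

Every vertex of $[U]_{k+1}$ is within distance one of $[U]_k$, so $z_{k+1}\le(d+1)z_k$. If $z_k\le2Cz_0$, it follows that $z_{k+1}\le4C(d+1)\ep_0=\ep_1$, and then $z_{k+1}\le2Cz_0$ by \eqref{eq:boot}. By induction, $z_k\le2Cz_0$ for every $k$.

For a general factor of iid with $\dens(U)\le\ep_0$, use the approximations \eqref{eq:approx}. Since
\[
\dens\big([U]_k\triangle[U_n]_k\big)\le b_k\dens(U\triangle U_n)\longrightarrow0,
\]
we still have $\dens([U]_k)\le2C\dens(U)$ for each $k$. Let $k\to\infty$. \qed

\section{Discontinuous phase transitions on nonamenable graphs}\label{sec:disc}

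\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:cont}}

We first check that $2\theta>d-h$ implies \eqref{eq:conf}, by an edge count as in \cite{bpp}. Let $A$ be finite and $B=[A]_k$. Each vertex of $B\setminus A$ has at least $\theta$ edges to vertices that entered at an earlier step. So the number $e(B)$ of edges inside $B$ satisfies
\[
2\theta(|B|-|A|)\le2e(B)=d|B|-|\partial_EB|\le(d-h)|B|.
\]
Letting $k\to\infty$ gives \eqref{eq:conf} with $C=2\theta/(2\theta+h-d)$.

Now assume \eqref{eq:conf}, and let $\ep_0$ be as in Proposition \ref{prop:closure}. Suppose that $\rho(p)<\ep_0$, and choose $t$ with $\rho_t(p)\le\ep_0$. Let $(\widetilde X_s)$ be the process started from $V$ and driven by the noise $(\xi_{t+s})_{s\ge1}$. It is independent of $X_t$. The infection cannot leave $[X_t]$ after time $t$, so by monotonicity
\[
X_{t+s}\subset[X_t]\cap\widetilde X_s .
\]
Proposition \ref{prop:closure} therefore gives, for all $s$,
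\begin{equation}\label{eq:submult}
\rho_{t+s}\le\dens([X_t])\,\rho_s\le2C\rho_t\rho_s\le\tfrac12\rho_s .
\end{equation}
Thus $\rho(p)<\ep_0$ forces exponential decay, and in particular $\rho(p)=0$.

It follows that
\[
\{p:\rho(p)=0\}=\bigcup_t\{p:\rho_t(p)<\ep_0\}.
\]
This set is open in $[0,1]$, because each $\rho_t$ is continuous. Since $\rho$ is nondecreasing and $\rho(1)=1$, the set equals $[0,p_c)$. This proves Theorem \ref{thm:main}.

In continuous time, use the monotone graphical construction, and let the label of $v$ be its Poisson marks up to time $t$. Then $X_t$ is a factor of iid. The state of a vertex at time $t+s$ is almost surely determined by $X_t$ and finitely many later marks. Induction over those marks in time order shows that $X_{t+s}\subset[X_t]$. Hence \eqref{eq:submult} holds as before. The density $\rho_t$ is nonincreasing in $t$, and it is continuous and nondecreasing in $\lambda$. So the same argument proves Corollary \ref{cor:cont}. \qed

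\subsection{Proof of Theorem \ref{thm:crit}}

The Markov property gives $\Lambda_{t+s}\le\Lambda_t\Lambda_s$, so we may choose $t$ with $\Lambda_t(p)\le1/8$. Put $g_x(A)=\P(x\in X_t^A)$. This depends on $A$ only through $A\cap N(x,t)$, and it vanishes when that set is empty. The event $\{x\in X_t^A\}$ involves at most $tb_t$ noise variables, so $\Lambda_t$ is Lipschitz in $p$ with constant $tb_t^2$. Hence $\Lambda_t\le1/4$ on a neighborhood of $p$. Fix any parameter in this neighborhood.

We share the quantity $g_x(A)$ equally among the points of $A\cap N(x,t)$. For $y\in A$, let
\[
\psi(y,A)=\sum_{x\in N(y,t)}\frac{g_x(A)}{|A\cap N(x,t)|},
\]
and set $\psi(y,A)=0$ for $y\notin A$. Then $\psi(y,A)\le b_t$, and $\psi(y,A)$ depends only on $A\cap N(y,2t)$. For finite $A$,
\[
\sum_{y\in A}\psi(y,A)=\E|X_t^A|\le|A|/4 .
\]

Let $U$ be a block factor of density $\delta\in(0,1/e]$, and let $B$ be given by Proposition \ref{prop:finite}. By \eqref{eq:mtp} and then \eqref{eq:rep},
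\[
\dens(X_t^U)=\E g_o(U)=\E\big[\psi(o,U)\one_{\{o\in U\}}\big]=\E\sum_{y\in B}\psi(y,U).
\]
For $y\in B\setminus\partial^U_{2t}B$ we have $\psi(y,U)=\psi(y,B)$. Therefore
\[
\dens(X_t^U)\le\frac14\E|B|+b_t\,\E|\partial_{2t}^UB|\le\Big(\frac14+\frac{12\,b_tb_{2t}}{\sqrt{\log(1/\delta)}}\Big)\delta .
\]
Together with \eqref{eq:approx}, this gives $\ep>0$, uniform over the neighborhood of $p$, such that
\begin{equation}\label{eq:half}
\dens(X_t^U)\le\tfrac12\dens(U)\qquad\text{for every factor of iid }U\text{ with }\dens(U)\le\ep .
\end{equation}
The set $X_t^U$ is again a factor of iid, independent of the later noise, so \eqref{eq:half} can be iterated. Between multiples of $t$ the density grows by a factor of at most $b_t$. This proves the first assertion, after decreasing $\ep$ if necessary.

Finally, suppose that $\Lambda_t(p_c)<1$ and $\rho(p_c)=0$. Then $p_c<1$, and $\rho_s(p_c)<\ep$ for some $s$. By continuity, $\rho_s(p')<\ep$ for some $p'\in(p_c,p_c+\ep)$. Taking $U=X_s$ gives $\rho(p')=0$, a contradiction. \qed

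\subsection{Proof of Theorem \ref{thm:bist}}

Let $A$ be finite and put $Z=[A]$, so that $X_s^A\subset Z$ for all $s$. Choose $W\subset Z$ with $|W|\le|Z|/(8C^2)$ such that every component $Q$ of $Z\setminus W$ has at most $k$ vertices. Here $k$ does not depend on $A$.

Suppose that $\xi_s$ vanishes on $Q$ at some time $s$. The neighbors of $Q$ in $Z$ lie in $Q\cup W$, so induction on time gives $X_{s'}^A\cap Q\subset[W]$ for all $s'\ge s$. At each time $\xi_s$ vanishes on $Q$ with probability at least $(1-p)^k$, independently over $s$. Using \eqref{eq:conf} for both $A$ and $W$, we obtain
\[
\E|X_t^A|\le|[W]|+\big(1-(1-p)^k\big)^t|Z|\le\Big(\frac18+C\big(1-(1-p)^k\big)^t\Big)|A|.
\]
Thus $\Lambda_t(p)<1$ for large $t$, and Theorem \ref{thm:crit} proves the first statement.

For the second, take $t$ and $\ep$ as in \eqref{eq:half}, and let $(Y_s)$ be the process with spontaneous infection, started from $\emptyset$. Each $Y_s$ is a factor of iid. Over $t$ steps, a spontaneous infection affects $o$ with probability at most $tb_t\eta$. So, as long as $\dens(Y_{nt})\le\ep$,
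\[
\dens(Y_{(n+1)t})\le\tfrac12\dens(Y_{nt})+tb_t\eta .
\]
If $2tb_t\eta\le\ep$, it follows that $\dens(Y_{nt})\le2tb_t\eta$ for all $n$. The process is monotone, so it has a lower and an upper stationary distribution. The lower one has density at most $2tb_t\eta$. By Theorem \ref{thm:main}, the upper one has density at least $\rho(p)\ge\ep_0$. They differ when $\eta$ is small. \qed

\subsection{Proof of Theorem \ref{thm:spec}}

Write $r=r(G)$, and let $P$ be the simple random walk operator. We need the standard spectral bound for factors of iid (compare \cite{ln}). If $S$ is a block factor of density $\varphi$, and $m$ is the fraction of the neighbors of $o$ that lie in $S$, then
\begin{equation}\label{eq:var}
\Var(m)\le r^2\varphi(1-\varphi).
\end{equation}
To prove it, use the notation of Section \ref{sec:struct} to write
\[
\one_{\{x\in S\}}=\varphi+\sum_v\int_0^1G_{v,t}(x)\,d\beta_v(t),\qquad G_{v,t}(x)=\partial_v\Phi^{\{x\in S\}}(t,\beta(t)).
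\]
The It\^o isometry and \eqref{eq:mtp} give
\begin{align*}
\Var(m)&=\E\int_0^1\sum_v(PG_{v,t})(o)^2\,dt=\E\int_0^1\|PG_{o,t}\|_{\ell^2}^2\,dt\\
&\le r^2\,\E\int_0^1\|G_{o,t}\|_{\ell^2}^2\,dt=r^2\varphi(1-\varphi).
\end{align*}

For finite $A$ we have $2e(A)=d\langle\one_A,P\one_A\rangle\le rd|A|$, so $d-h\le rd$. If $16\theta\ge d$, then $2\theta>d-h$ and Theorem \ref{thm:main} applies, while the bound on $p_c$ is trivial. Assume from now on that $16\theta<d$.

Let $S_t=X_{t-1}^{*\theta}$ and $\varphi_t=\dens(S_t)$. Then $\varphi_1=1$ and $\rho_t=p\varphi_t$. With $m$ defined from $S_t$, conditioning on $S_t$ gives
\[
\varphi_{t+1}=\E\,\P\big(\Bin(dm,p)\ge\theta\mid m\big).
\]

First take $p=16\theta/d$, and suppose that $\varphi_t\ge3/4$. By \eqref{eq:var}, $\P(m<1/2)\le4r^2$. When $m\ge1/2$, the binomial variable has mean $\mu\ge8\theta\ge16$. By Chebyshev's inequality, it is less than $\theta$ with probability at most $64/(49\mu)\le4/49$. Hence $\varphi_{t+1}\ge3/4$. By induction, $p_c\le16\theta/d$.

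Next take any $p\le17\theta/d$. The second factorial moment gives
\[
\P\big(\Bin(dm,p)\ge\theta\mid m\big)\le\frac{(dmp)^2}{\theta(\theta-1)}\le578m^2 .
\]
By \eqref{eq:var}, $\varphi_{t+1}\le578(\varphi_t+r^2)\varphi_t$. Since $r^2\le1/2500$, the inequality $\varphi_t<1/2500$ implies $\varphi_{t+1}\le\varphi_t/2$, and hence $\rho(p)=0$. If $\rho(p_c)$ were zero, that inequality would hold for some $t$ at $p_c$. By continuity it would also hold at a slightly larger parameter, which is a contradiction. \qed

\section{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}

We start with the survival criterion.

\begin{proof}[Proof of Proposition \ref{prop:toom}]
Start from $X_0=V$. Call a point $(v,t)$ \emph{healthy} if $v\notin X_t$, and call it a \emph{source} if $\xi_t(v)=0$. If $(v,t)$ is healthy but is not a source, its \emph{parents} are the healthy points $(u,t-1)$ with $u$ adjacent to $v$. Sources have no parents. We apply $D$ to points through their spatial coordinates.

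A healthy point $a$ that is not a source has at most $\theta-1$ infected neighbors at the preceding time. So for any $b$, it has a parent $a'$ with $D(a',b)\ge D(a,b)+\gamma$.

Let $\mathcal H_t$ be the graph on the healthy points at times at most $t$, in which each point is joined to its parents. Put $K=2(\gamma+\ell)$. We prove the following claim by induction on $t$.

\medskip
\noindent\emph{Claim.} Let $a$ and $b$ be healthy points at time $t$, possibly equal, in the same component of $\mathcal H_t$. Then there is a walk from $a$ to $b$ in $\mathcal H_t$ whose length $n$ and number $k\ge1$ of distinct sources satisfy
\begin{equation}\label{eq:walk}
\gamma n\le K(k-1)-D(a,b).
\end{equation}

A source at time $t$ is isolated in $\mathcal H_t$. So if $a$ or $b$ is a source, then $a=b$, and we take $n=0$ and $k=1$. This covers $t=1$.

Otherwise, choose a parent $a'$ of $a$ with $D(a',b)\ge D(a,b)+\gamma$, and then a parent $b'$ of $b$ with $D(a',b')\ge D(a,b)+2\gamma$. The points $a'$ and $b'$ are connected in $\mathcal H_t$. Contract each component of $\mathcal H_{t-1}$ to a single point, and take a simple path from the image of $a'$ to that of $b'$. This gives distinct components $Q_1,\dots,Q_j$ of $\mathcal H_{t-1}$ and points $a_i,b_i\in Q_i$ at time $t-1$, with $a_1=a'$ and $b_j=b'$. For $i<j$, the points $b_i$ and $a_{i+1}$ are parents of a common point $z_i$. In particular $D(b_i,a_{i+1})\le2\ell$, so
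\[
\sum_{i=1}^jD(a_i,b_i)\ge D(a,b)+2\gamma-2\ell(j-1).
\]

By induction there is a walk from $a_i$ to $b_i$ in $Q_i$ satisfying \eqref{eq:walk}, with length $n_i$ and with $k_i$ sources. Join these walks through the points $z_i$, and add one step at each end. The result is a walk from $a$ to $b$ of length $n=2j+\sum n_i$. It visits $k=\sum k_i$ distinct sources, because the $Q_i$ are disjoint. Therefore
\[
\gamma n\le2\gamma j+K(k-j)-D(a,b)-2\gamma+2\ell(j-1)=K(k-1)-D(a,b),
\]
which proves the claim.

Apply the claim with $a=b=(o,t)$. If this point is healthy, then for some $n\ge0$ a space-time walk of length $n$ starting there visits at least $1+\gamma n/K$ distinct sources. There are at most $(2d)^n$ such walks, and at most $2^{n+1}$ subsets of the points of each walk. Hence
\[
1-\rho_t(p)\le2(1-p)\sum_{n\ge0}\big(4d(1-p)^{\gamma/K}\big)^n .
\]
The right side does not depend on $t$, and it tends to zero as $p\to1$.
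\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Suppose first that $\theta>\theta_*$. If $f\ge4$, let $Q$ be the vertex set of a face containing $o$. If $f=3$, let $Q=N(o,1)$. In both cases every vertex of $Q$ has at most $\theta_*$ neighbors outside $Q$. So once $Q$ is entirely healthy, it remains so. For $p<1$ this happens almost surely, and hence $p_c=1$.

Now let $2\le\theta\le\theta_*$. We apply Proposition \ref{prop:toom} with $D$ equal to the distance in the hyperbolic plane. The edge length $\ell$ of the tiling satisfies
\[
\cosh(\ell/2)=\frac{\cos(\pi/f)}{\sin(\pi/d)} .
\]
Put $\alpha=(d-\theta_*)\pi/d$. If $f\ge4$, then $d\ge4$ and $\alpha=2\pi/d$. If $f=3$, then $d\ge7$ and $\alpha=3\pi/d$. In both cases $\alpha\le\pi/2$.

Fix $a,b\in V$, and consider the direction from $a$ to $b$, chosen arbitrarily if $a=b$. The $d$ edges at $a$ are equally spaced. So at most $d-\theta_*$ of them make an angle less than $\alpha$ with this direction. For each of the remaining neighbors $a'$, of which there are at least $\theta_*$, the hyperbolic law of cosines gives
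\[
\cosh D(a',b)\ge\cosh D(a,b)\cosh\ell-\sinh D(a,b)\sinh\ell\cos\alpha\ge\kappa\cosh D(a,b),
\]
where $\kappa=\cosh\ell-\sinh\ell\cos\alpha$.

The inequality $\kappa>1$ is equivalent to $\cos\alpha<\tanh(\ell/2)$, and therefore to
\[
\sin\alpha>\frac{\sin(\pi/d)}{\cos(\pi/f)} .
\]
For $f\ge4$ this reads $2\cos(\pi/d)\cos(\pi/f)>1$, which holds because $d,f\ge4$ are not both equal to $4$. For $f=3$ it reads $3-4\sin^2(\pi/d)>2$, which holds because $d\ge7$. Thus $\kappa>1$. Since $\cosh(x+y)\le e^y\cosh x$ for $x,y\ge0$, we obtain $D(a',b)\ge D(a,b)+\log\kappa$. Proposition \ref{prop:toom} now gives $p_c<1$, and the first statement is proved.

For the second statement we use the formula of H\"aggstr\"om, Jonasson and Lyons \cite{hjl} and Higuchi and Shirai \cite{hs},
\[
h=(d-2)\sqrt{1-\frac4{(d-2)(f-2)}} .
\]
It gives $d-h<4$ if $f\ge4$, and $d-h<6$ if $f=3$. So Theorem \ref{thm:main} applies unless $f=3$ and $\theta=2$. In that case, Cheeger's inequality \cite[Theorem 6.7]{lp} gives
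\[
r(G)^2\le1-(h/d)^2\le12/d .
\]
Hence Theorem \ref{thm:spec} applies when $d\ge30000$.
\end{proof}

\end{document}
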